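\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\C}{\mathbb C}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
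\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Components of moduli of sheaves on an elliptic surface]
{Birational structure of all components of the moduli of stable sheaves on an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, up to a rationally connected fibration, every irreducible component of every moduli space of stable sheaves on an elliptic surface without multiple fibers. The rank, the Chern classes and the polarization are arbitrary. It follows that no component of positive dimension is of general type, and that Murphy's law fails if the surface is regular.
\end{abstract}

\maketitle

\section{Introduction}

Birational models for moduli spaces of rank 2 sheaves on elliptic surfaces were found by Friedman \cite{F1,F2}, and for higher rank by Bridgeland \cite{Br} and Yoshioka \cite{Y1}. If the rank and the fiber degree are coprime and the polarization is close to the fiber class, the moduli space is smooth and birational to $\Pic^0\times\Hilb^n$ of another elliptic surface. Without coprimality, sheaves which are semistable on the fibers can be described by spectral covers \cite{FMW,HM}. For this case Yoshioka \cite{Y} introduced $(f,G,H)$-stability and proved that relative Fourier-Mukai transforms preserve it. He also showed that the virtual Hodge polynomial of the moduli space is independent of the chamber if the Kodaira dimension is at most $0$.

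In Kodaira dimension 1 the moduli spaces are obstructed, and we shall see that even their dimension depends on the chamber. So the irreducible components have to be described individually. We do this for all of them, whether or not they are reduced or of the expected dimension.

We work over $\C$. For a smooth projective surface $X$ we use the Mukai vector $v(E)=\ch(E)(1+\frac{\chi(\cO_X)}{2}\varrho_X)$ and the Mukai pairing of \cite{Y}, where $\varrho_X$ is the class of a point. Thus
\begin{equation}\label{eq:RR}
-\chi(E,F)=\langle v(E),v(F)\rangle+\tfrac12\bigl(K_X\cdot(\rk E\,c_1(F)-\rk F\,c_1(E))\bigr).
\end{equation}
Let $M_H(v)$ be the moduli scheme of Gieseker stable sheaves with Mukai vector $v$. The determinant is not fixed, and irreducible components carry the reduced structure. For an elliptic surface $\pi:X\to C$ with fiber $f$, let $J^b\to C$ be the relatively minimal elliptic surface whose generic fiber is $\Pic^b$ of the generic fiber of $\pi$.

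\begin{defn}
\begin{enumerate}
\item A \emph{rationally connected fibration} is a dominant rational map whose general fiber is irreducible and rationally connected (possibly a point).
\item Let $S$ be a smooth projective surface and $T$ an irreducible component of the Hilbert scheme of integral curves $\Gamma\subset S$. Over a dense open subset of $T$, the normalizations $\widetilde\Gamma$ form a smooth family. A \emph{spectral variety} over $T$ is a fiber product of $p\ge1$ torsors under the relative Jacobian of this family and $q\ge0$ of its relative symmetric powers. Its fiber over $\Gamma$ is
$$
\Pic^0(\widetilde\Gamma)^p\times S^{e_1}\widetilde\Gamma\times\cdots\times S^{e_q}\widetilde\Gamma .
$$
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $\pi:X\to C$ be a relatively minimal elliptic surface without multiple fibers, $H$ any ample divisor and $v$ any Mukai vector of rank $r>0$. Then every irreducible component $Z$ of $M_H(v)$ has a rationally connected fibration
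\begin{equation}\label{eq:main}
Z\dashrightarrow \prod_{i}\Hilb^{n_i}(J^{c_i})\times(B_1\times\cdots\times B_m)/\Sigma .
\end{equation}
Here $B_j$ is a spectral variety over a component $T_j$ of the Hilbert scheme of integral multisections $\Gamma_j$ of some $J^{b_j}$, the finite group $\Sigma$ permutes equal factors, and $\sum_j(p_j+q_j)(\Gamma_j\cdot f)\le r$.
\end{thm}

The dimension of $Z$ is given by the closed formula \eqref{eq:dim}. Note that each $T_j$ is a whole component of the Hilbert scheme. So special curves, for example those in a Severi variety of excess dimension, never give rise to components of $M_H(v)$. The proof also applies to twisted stability, and hence by \cite[Cor.~6.15]{Y} to the stable objects in every chamber for $(f,G,H)$-stability.

\begin{cor}\label{cor:main}
Let $X$ and $Z$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $Z$ is not uniruled, then \eqref{eq:main} is birational.
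\item If $\dim Z>0$, then $Z$ is not of general type.
\item Assume that $H^1(X,\cO_X)=0$. Then the components of all $M_H(v)$ with $\rk v>0$ are defined over one finitely generated field. Murphy's law in the sense of Vakil \cite{V} fails for these spaces: some singularity type of finite type over $\mathbb Z$ occurs on none of them.
\end{enumerate}
\end{cor}

For sheaves of dimension 1, the surface may be arbitrary.

\begin{thm}\label{thm:rank0}
Let $X$ be any smooth projective surface and $Z$ an irreducible component of a moduli space of stable 1-dimensional sheaves on $X$. Then there is a rationally connected fibration $Z\dashrightarrow(B_1\times\cdots\times B_m)/\Sigma$, where the $B_j$ are spectral varieties for $X$ and $\Sigma$ permutes equal factors.
\end{thm}

The dimension formula also shows that the restriction on the Kodaira dimension in \cite[Prop.~1.3]{Y} cannot be removed.

\begin{prop}[{cf. Proposition \ref{prop:example}}]
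There are elliptic surfaces of Kodaira dimension 1 on which a relative Fourier-Mukai transform changes the dimension of the moduli space of Gieseker stable sheaves.
\end{prop}

To prove Theorem \ref{thm:main}, we first take the Harder-Narasimhan filtration on the generic fiber, following an idea used by Walter \cite{W} on ruled surfaces. We then apply a different twisted Fourier-Mukai transform to each factor, as in \cite[Rem.~6.14]{Y}. This leads to sheaves on arbitrary singular and non-reduced curves. We stratify them by the kernels of the powers of the equation of the curve, that is, by Dr\'ezet's second canonical filtration \cite{D}. For a smooth reduced curve such strata were studied by Schiffmann \cite{S} and Bozec \cite{Bo} (nilpotent Higgs sheaves) and by Savarese and Viviani \cite{SV} (ribbons). Yuan \cite{Yu} used the filtration to estimate dimensions for integral curves on a surface. Our main step is Proposition \ref{prop:key}, which gives the irreducibility and the birational structure of the strata in any family of integral curves. It rests on a theorem of Rego \cite{R}.

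We do not decide which strata contain stable sheaves, and we do not treat multiple fibers.

The paper is organized as follows. Section \ref{sect:pre} collects known results. In section \ref{sect:curve} we study sheaves on a multiple curve. In section \ref{sect:comp} we prove the two theorems and the corollary. Section \ref{sect:ex} contains the example.

\section{Preliminaries}\label{sect:pre}

\subsection{Twisted sheaves and extensions.}\label{subsect:tw}

Let $S$ be a smooth projective surface and $\alpha$ a 2-cocycle representing a Brauer class. We fix a locally free $\alpha$-twisted sheaf $W\neq0$ and set $\chi(F):=\chi(W,F)/\rk W$ for an $\alpha$-twisted sheaf $F$.

Every 1-dimensional subscheme of $S$ carries an invertible twisted sheaf by Tsen's theorem. It extends successively to all infinitesimal neighborhoods, since a curve has no coherent $H^2$. Hence we may ignore the twist when we study sheaves supported on a fixed curve and their infinitesimal deformations. In particular $\chi(F,F')=-(\Div F\cdot\Div F')$ for 1-dimensional twisted sheaves, where $\Div F$ is the support counted with multiplicities.

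\begin{lem}\label{lem:ext}
Let $\mathcal A$ and $\mathcal B$ be algebraic stacks parameterizing flat families of twisted sheaves with $\Ext^2(B,A)=0$ for all $A\in\mathcal A$, $B\in\mathcal B$. Then the stack of extensions $0\to A\to E\to B\to0$ is smooth over $\mathcal A\times\mathcal B$, with irreducible fibers of dimension $-\chi(B,A)$. A morphism from an affine curve to $\mathcal A\times\mathcal B$ lifts to this stack, with prescribed values at finitely many points.
\end{lem}

\begin{proof}
Over an affine base, the relative $\mathbf R\Hom(B,A)$ is represented by a complex $V^0\to V^1$ of vector bundles, and the stack of extensions is $[V^1/V^0]$.
\end{proof}

We shall use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite{R})} On an integral projective curve contained in a smooth surface, every torsion free sheaf is a flat limit of locally free sheaves.
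\item \textup{(\cite{EL})} A 0-dimensional sheaf on a smooth projective surface deforms to a direct sum of structure sheaves of general points.
\item \textup{(\cite{GHS})} A composition of rationally connected fibrations is a rationally connected fibration.
\end{enumerate}
\end{thm}

\subsection{Relative Fourier-Mukai transforms.}

Let $X$ be as in Theorem \ref{thm:main}, and let $\mu=b/a$ with $a>0$ and $\gcd(a,b)=1$. As there is no multiple fiber, the class $af+b\varrho_X$ is primitive. So for a general $\beta\in\NS(X)_{\mathbb Q}$, all $\beta$-twisted semistable sheaves of this class are stable. Let $Y_\mu$ be the component of their moduli space containing the stable bundles on smooth fibers, and $\mathcal P$ the twisted universal family. The following is the twisted form of \cite[sect.~4, 5]{Br}; see \cite[Thm.~3.2.1]{C} for the twisted equivalence criterion and \cite[Rem.~6.14]{Y} for the present situation.

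\begin{thm}\label{thm:FM}
$Y_\mu\cong J^b$ over $C$, and
$$
\Phi_\mu:\mathbf D(X)\to\mathbf D(Y_\mu,\alpha),\quad E\mapsto \mathbf Rp_{Y_\mu*}\RHom(\mathcal P,p_X^*E)[2]
$$
is an equivalence over $C$ for a suitable $\alpha$. The functor $\Phi_\mu$ and its inverse send stable sheaves on smooth fibers, including structure sheaves of points, to shifts of such sheaves.
\end{thm}

We call a torsion free sheaf on $X$ \emph{generically semistable of slope $\mu$} if its restriction to the generic fiber is semistable of slope $\mu$.

\begin{lem}\label{lem:FM}
$\Phi_\mu$ identifies the stack of generically semistable sheaves of slope $\mu$ with an open substack of the stack of purely 1-dimensional twisted sheaves on $Y_\mu$. We have $\rk E=a(\Div\Phi_\mu(E)\cdot f)$.
\end{lem}

\begin{proof}
Since $\Hom(\mathcal P_y,E)=0$ for all $y\in Y_\mu$, locally $\Phi_\mu(E)$ is a complex $V_{-1}\to V_0$ of locally free sheaves. Over a general point of $C$, it is supported at the $\rk E/a$ stable factors of $E_{|f}$, counted with multiplicities. Thus $V_{-1}\to V_0$ is generically an isomorphism. So it is injective with purely 1-dimensional cokernel. The equivalence preserves families of complexes, and the conditions on both sides are open.
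\end{proof}

\section{Sheaves on a multiple curve}\label{sect:curve}

\subsection{Jordan types.}

In this section a sheaf is an $\alpha$-twisted coherent sheaf on a smooth projective surface $S$. Let $\Gamma\subset S$ be an integral curve with local equation $g$, and let $F$ be a pure sheaf whose set-theoretic support is $\Gamma$. The kernels $F_i$ of $g^i$ form a filtration $0=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_s=F$. Since $F/F_i\subset F(i\Gamma)$, the quotients $G_i:=F_i/F_{i-1}$ are torsion free $\cO_\Gamma$-modules. Multiplication by $g$ induces injections
$$
\theta_i:G_{i+1}\to G_i(\Gamma).
$$
Conversely, a filtration whose quotients are $\cO_\Gamma$-modules and whose $\theta_i$ are injective is this filtration. The \emph{Jordan type} of $F$ is $\tau=(\rho_i,\chi_i)_{i=1}^s$, where $\rho_i$ is the rank of $G_i$ on $\Gamma$ and $\chi_i=\chi(G_i)$. We put $\rho_{s+1}=0$ and
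$$
I:=\{i\mid\rho_i>\rho_{i+1}\},\quad I':=\{i\mid\rho_i=\rho_{i+1}\},\quad e_i:=\chi_i-\chi_{i+1}+\rho_i(\Gamma^2)\ \ (i\in I').
$$

Let $T$ be an irreducible variety parameterizing a flat family $\Gamma_T$ of integral curves on $S$. Let $\cN_T(\tau)$ be the stack over $T$ of such filtered sheaves of type $\tau$, where the $G_i$ are required to be $\cO_{\Gamma_T}$-modules flat over the base. It is algebraic and locally of finite type. We denote its fiber over $\Gamma$ by $\cN_\Gamma(\tau)$.

\begin{defn}\label{defn:good}
$F$ is \emph{standard} at $x\in\Gamma$ if all $G_i$ are free at $x$ and all the linear maps $\theta_i(x)$ are injective. $F$ is \emph{good} if every point $x$ where it is not standard satisfies the following conditions.
\begin{enumerate}
\item $\Gamma$ is smooth at $x$, and $\theta_i(x)$ fails to be injective for exactly one $i$.
\item This $i$ belongs to $I'$, and $\det\theta_i$ has a simple zero at $x$.
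\item $\theta_i(x)\cdots\theta_{k-1}(x)$ is injective for every $k\le s$ with $\rho_k<\rho_i$.
\end{enumerate}
\end{defn}

Good sheaves form an open substack $\cN_T(\tau)^\circ$. For a good sheaf and $i\in I'$, let $D_i$ be the divisor of $\det\theta_i$. It has degree $e_i$ and lies in the smooth locus $\Gamma^{sm}$. We get a morphism
$$
\lambda:\cN_T(\tau)^\circ\to P_T(\tau):=\prod_{i\in I}\Pic^{(i)}(\Gamma_T/T)\times_T\prod_{i\in I'}S^{e_i}(\Gamma_T^{sm}/T),
$$
$$
F\mapsto\bigl((\det G_i)_{i\in I},(D_i)_{i\in I'}\bigr).
$$
The products are taken over $T$, and $\Pic^{(i)}$ is the algebraic space of $\alpha^{\rho_i}$-twisted line bundles of the degree prescribed by $\chi_i$. The space $P_T(\tau)$ is smooth over $T$ and its non-empty fibers are irreducible.

\begin{prop}\label{prop:key}
Assume that $\cN_T(\tau)\ne\emptyset$.
\begin{enumerate}
\item $\cN_T(\tau)^\circ$ is dense in $\cN_T(\tau)$, and $\lambda$ is smooth.
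\item Any two points in a fiber of $\lambda$ are joined by a morphism from $\mathbb A^1$ to this fiber.
\item $\cN_T(\tau)$ is irreducible of dimension
$$
\dim T+\tfrac12\Bigl(\sum_i\rho_i\Bigr)^2(\Gamma^2)+\tfrac12\sum_i\rho_i^2\,(K_S\cdot\Gamma).
$$
\end{enumerate}
\end{prop}

We prove this in the rest of the section, ignoring the twist as explained in subsection \ref{subsect:tw}. We start with the local structure.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item Near a point where $F$ is standard, $F$ and all its infinitesimal deformations in $\cN_T(\tau)$ are isomorphic to $\bigoplus_{i\in I}(\cO/g^i)^{\oplus(\rho_i-\rho_{i+1})}$, where $g$ is an equation of the deformed curve.
\item Let $F$ be good and $x\in D_i$. The chain of completions $\widehat G_s\to\cdots\to\widehat G_1$ at $x$ is a direct sum of chains of rank one modules, of which $\rho_l-\rho_{l+1}$ occupy the places $l,\dots,1$. Its isomorphism class depends only on $\tau$ and $i$.
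\end{enumerate}
\end{lem}

\begin{proof}
(1) For each $i\in I$, lift a basis of the free module $\coker\theta_i$ to $F_i$ (with $\theta_s=0$). The lifts are killed by $g^i$. They define a filtered map from the stated module, which is bijective on the graded pieces.

(2) We regard the chain as a chain of inclusions of free $\C[[u]]$-modules. All inclusions are saturated except $\widehat G_{i+1}\subset\widehat G_i$, which has colength 1. Let $k\le s+1$ be minimal with $\rho_k<\rho_i$. Then $\widehat G_k$ is saturated in $\widehat G_i$ by Definition \ref{defn:good} (3). Take a basis of $\widehat G_k$ adapted to the smaller modules. By the elementary divisor theorem, it extends to a basis $b_1,\dots,b_{\rho_i}$ of $\widehat G_i$ such that $b_1,\dots,b_{\rho_i-1},ub_{\rho_i}$ is a basis of $\widehat G_{i+1}$. Extending it successively to a basis of $\widehat G_1$, we get the claim.
\end{proof}

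For an automorphism $\gamma$, let $\det_l\gamma$ be its determinant on the $l$-th graded piece. Multiplying one summand of length $l$ by a unit $c$ multiplies $\det_1,\dots,\det_l$ by $c$ and fixes the others. So in both cases of Lemma \ref{lem:local}, and also at the generic point of $\Gamma$,
\begin{equation}\label{eq:det}
\text{$(\det\nolimits_l\gamma)_{l\in I}$ can be any tuple of units.}
\end{equation}

\subsection{Deformations.}

Let $F\in\cN_T(\tau)$, and let $U\subset S$ be an affine open subset containing the finitely many points where $F$ is not standard. Deformations of $F_{|U}$ are understood to be filtered, with flat quotients which are modules over the deformed curve.

\begin{lem}\label{lem:glue}
Let $A'\to A$ be a small extension of Artin local $\C$-algebras, $\Spec A'\to T$ a morphism, and $F_A\in\cN_T(\tau)(A)$ a deformation of $F$. Then every lifting of $F_{A|U}$ to $A'$ extends to a lifting of $F_A$.
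\end{lem}

\begin{proof}
On the standard locus, liftings exist locally by Lemma \ref{lem:local} (1). Any two of them are locally isomorphic as liftings, since the generators in the proof of that lemma can be lifted to both. Their automorphisms form the coherent sheaf $\cEnd(F)\otimes\ker(A'\to A)$. Hence on an affine open subset of the standard locus a lifting exists and is unique up to isomorphism. We take such a subset $U'$ containing $\Gamma\setminus U$ and glue along $U\cap U'$.
\end{proof}

Assume that all $G_i$ are locally free. We can choose $U$ so that they are free on $\Gamma\cap U$ and $\Gamma\cap U$ has an equation $g$. Lifting bases of the $G_i$, we get
\begin{equation}\label{eq:matrix}
F_{|U}=\coker(g\cdot1-N),
\end{equation}
where $N$ is a strictly upper triangular block matrix whose blocks next to the diagonal restrict to the $\theta_i$. Conversely every such matrix defines a filtered sheaf with free quotients. The same holds in families.

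\begin{lem}\label{lem:dense}
Good sheaves are dense in $\cN_\Gamma(\tau)$.
\end{lem}

\begin{proof}
Let $F\in\cN_\Gamma(\tau)$ and $R=\C[[t]]$. By Lemma \ref{lem:glue} and Grothendieck's existence theorem, a deformation of $F_{|U}$ over $R$ gives a deformation $F_R$ of $F$ with the same completed stalks at the points of $\Gamma\cap U$. Near the other points of $\Gamma$, $F_R$ is standard. Every point of the generic fiber of $\Gamma_R$ specializes to a point of $\Gamma$. So local freeness of the quotients, and the conditions of Definition \ref{defn:good}, hold on the generic fiber of $F_R$ if they hold on that of the local deformation. We apply this twice.

By Theorem \ref{thm:known} (1), $G_i$ has a deformation $\mathcal G_i$ on $\Gamma_R$ with locally free generic fiber. It has projective dimension at most 1 on the affine scheme $U_R$. Hence
$$
\Ext^1_{U_R}(\mathcal G_i,\mathcal F)\to\Ext^1_U(G_i,\mathcal F/t\mathcal F)
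$$
is surjective for every $R$-flat $\mathcal F$. By induction on $i$, $F_{|U}$ has a deformation with quotients $\mathcal G_i$. Thus we may assume that all $G_i$ are locally free.

We now use \eqref{eq:matrix}. The $\theta_i$ define a morphism from $\Gamma\cap U$ to the vector space $\mathbb M$ of tuples of $\rho_i\times\rho_{i+1}$ matrices. Outside a closed subset of codimension at least 2 in $\mathbb M$, a tuple either consists of injective matrices, or is a smooth point of exactly one hypersurface $\det\theta_i=0$ $(i\in I')$ and satisfies the injectivity conditions of Definition \ref{defn:good}. By Kleiman's transversality theorem, a general translate of our morphism avoids this subset, avoids the hypersurfaces at the singular points of $\Gamma$, and is transverse to them elsewhere. Hence for a general constant $N'\in\mathbb M$, the matrix $N+tN'$ defines a good sheaf on $U$ for all but finitely many $t$. This is the required local deformation.
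\end{proof}

\begin{lem}\label{lem:smooth}
$\lambda$ is smooth.
\end{lem}

\begin{proof}
Let $F$ be good, let $F_A$ be as in Lemma \ref{lem:glue}, and set $\mathfrak a=\ker(A'\to A)$. Suppose that a lifting of $\lambda(F_A)$ to $A'$ is given. We write $F_{A|U}$ in the form \eqref{eq:matrix} and lift $N$ arbitrarily.

For $i\in I'$, the prescribed lifting of $D_i$ has an equation which differs from $\det\theta_i$ by an element of $\cO(\Gamma\cap U)\otimes\mathfrak a$. Since $\theta_i$ has corank at most 1 everywhere, its cofactors generate the unit ideal. So we can correct $\theta_i$ to remove the difference. By Lemma \ref{lem:glue}, $F_A$ has a lifting with the prescribed divisors.

Changing the gluing by a class in $H^1(\cEnd(F))\otimes\mathfrak a$ keeps the divisors. It changes $(\det G_i)_{i\in I}$ by the image of the class under the traces $\cEnd(F)\to\cO_\Gamma^{\oplus I}$. This map of sheaves is generically surjective by Lemma \ref{lem:local} (1), hence surjective on $H^1$. So we can also obtain the prescribed determinants.
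\end{proof}

\subsection{Rational curves.}

\begin{lem}\label{lem:line}
Let $F,F'\in\cN_\Gamma(\tau)$ be good sheaves with $\lambda(F)=\lambda(F')$. Then they belong to a family of good sheaves over $\mathbb A^1$ on which $\lambda$ is constant.
\end{lem}

\begin{proof}
The stalks of $F$ and $F'$ at the generic point of $\Gamma$ are isomorphic. So we regard both sheaves as subsheaves of one constant sheaf $V$. By \eqref{eq:det}, we can choose the embedding of $F'$ so that $\det G_i$ and $\det G_i'$ are equal as subsheaves of $\det\gr_iV$ for $i\in I$.

The two sheaves agree outside finitely many points. Let $x$ be one of these points. We put $\widehat V=V\otimes\widehat\cO_{S,x}$ and let $L,L'\subset\widehat V$ be the completed stalks of $F,F'$. We shall join $L$ to $L'$ inside $\widehat V$.

\emph{Step 1. If $\gamma$ is an automorphism of $\widehat V$ with $\det_i\gamma=1$ for $i\in I$, then there is an automorphism $\gamma(t)$ of $\widehat V[t]$ with $\gamma(0)=1$, $\gamma(1)=\gamma$ and $\det_i\gamma(t)=1$.}

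Let $Q$ be the total ring of fractions of $\widehat\cO_{\Gamma,x}$, a product of fields. The quotient of $\End(\widehat V)$ by its nilpotent radical is the product over $i\in I$ of the matrix algebras of size $\rho_i-\rho_{i+1}$ over $Q$. The determinants of the components of $\gamma$ are ratios of the $\det_i\gamma$, so they are 1. Hence the image of $\gamma$ is a product of elementary matrices. Therefore $\gamma=\prod_\nu(1+n_\nu)$ with $n_\nu$ nilpotent, and we set $\gamma(t)=\prod_\nu(1+tn_\nu)$.

\emph{Step 2. The case where $x\notin\bigcup_iD_i$.}

By Lemma \ref{lem:local} (1), $L'=\gamma L$ for an automorphism $\gamma$. The $\det_i\gamma$ are units of $\widehat\cO_{\Gamma,x}$, because $\det G_i=\det G_i'$. By \eqref{eq:det} we may assume that they are 1. We take the family $\gamma(t)L[t]$.

\emph{Step 3. The case where $x\in D_i$.}

We write $\widehat\cO_{S,x}=\C[[u,g]]$. Then $\widehat V$ is a $\C((u))$-vector space with a nilpotent operator $g$. By a Jordan basis we split the filtration as $\widehat V=\bigoplus_l V^l$, with $g$ homogeneous of degree $-1$. Then $\Lambda:=\gr L$ and $\gr L'$ are $g$-stable lattices in $\widehat V$. By Lemma \ref{lem:local} (2) and \eqref{eq:det}, $\gr L'=\gamma\Lambda$ for a graded automorphism $\gamma$ with $\det_l\gamma=1$ $(l\in I)$.

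Let $\mathbb U$ be the unipotent group of $\C((u))$-linear maps of the form $1+(\text{terms of negative degree})$. The filtrations of $L$ and $\gamma^{-1}L'$ split over $\C[[u]]$, and both have associated graded lattice $\Lambda$. Hence $L=w_0\Lambda$ and $\gamma^{-1}L'=w_1\Lambda$ with $w_0,w_1\in\mathbb U$. The operator
$$
g_t:=(1-t)\,w_0^{-1}gw_0+t\,w_1^{-1}gw_1
$$
preserves $\Lambda[t]$, and $g_t-g$ has only terms of degree $\le-2$.

For $k\ge1$, every linear map $y=(y_l)$ of degree $-k-1$ is of the form $[g,z]$ with $z$ of degree $-k$. Indeed, put $z_s=0$ and solve $z_{l-1}g=gz_l-y_l$ on $V^l$ for $l=s,\dots,2$. This is possible because $g:V^l\to V^{l-1}$ is injective, and the equation on $V^1$ is trivial.

Correcting one degree at a time, we therefore find $w(t)\in\mathbb U$, polynomial in $t$, with $w(t)^{-1}gw(t)=g_t$. The elements $w_0w(0)^{-1}$ and $w_1w(1)^{-1}$ commute with $g$. Multiplying $w(t)$ on the left by $(1-t)w_0w(0)^{-1}+tw_1w(1)^{-1}$, we may assume that $w(0)=w_0$ and $w(1)=w_1$. Then $\gamma(t)w(t)\Lambda[t]$ is a $g$-stable family which joins $L$ to $L'$.

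\emph{Step 4. Gluing.}

Each local family lies between $hL[t]$ and $h^{-1}L[t]$ for some $h\in\cO_{S,x}$ not vanishing identically on $\Gamma$. So the local families and $F$ define a coherent subsheaf of $V[t]$ on $S\times\mathbb A^1$. Each local family is the image of a constant one under a filtered $\C[t]$-linear automorphism. Hence this subsheaf and its graded pieces are flat over $\mathbb A^1$. The graded pieces at $x$ are $\gamma(t)\widehat G_l$. So all members are good and have the same $D_i$ and $\det G_l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Lemmas \ref{lem:dense}, \ref{lem:smooth} and \ref{lem:line} give (1) and (2). Thus $\lambda$ is an open map to an irreducible space, and its fibers are smooth and connected. So $\cN_T(\tau)^\circ$ and its closure $\cN_T(\tau)$ are irreducible.

It remains to compute the dimension of the smooth stack $\cN_\Gamma(\tau)^\circ$ at a point $F$. Deformations of the filtered sheaf $F$ are controlled by the complex $\RHom_-(F,F)$ of filtration preserving maps \cite[sect.~1.5]{DL}. There is a triangle
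$$
\mathcal K\to\RHom_-(F,F)\to\bigoplus_i\RHom(G_i,G_i)\to\mathcal K[1],
$$
where $\mathcal K$ is a successive extension of the $\RHom(G_k,G_i)$ with $i<k$. It has cohomology sheaves only in degrees 0 and 1. A first order deformation of $G_i$ is an $\cO_\Gamma$-module if and only if it is locally trivial. So the sheaf $\mathcal T$ of local first order deformations of $F$ in $\cN_\Gamma(\tau)$ fits in an exact sequence
$$
0\to\mathcal H^0(\mathcal K)\to\cEnd(F)\to\bigoplus_i\cEnd(G_i)\to\mathcal H^1(\mathcal K)\to\mathcal T\to0 .
$$
It has finite support by Lemma \ref{lem:local} (1). The tangent space is an extension of $H^0(\mathcal T)$ by $H^1(\cEnd(F))$. Hence the dimension of the stack is
\begin{align*}
\chi(\mathcal T)-\chi(\cEnd(F))&=-\chi(\mathcal K)-\sum_i\chi(\cEnd(G_i))\\
&=\sum_{i<k}\rho_i\rho_k(\Gamma^2)+\tfrac12\sum_i\rho_i^2\bigl((\Gamma^2)+(K_S\cdot\Gamma)\bigr).
\end{align*}
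Since $\cN_T(\tau)^\circ$ is smooth over $T$, we get (3).
\end{proof}

\section{Irreducible components of the moduli spaces}\label{sect:comp}

\subsection{Spectral types.}

We treat two cases together.
\begin{enumerate}
\item[(A)] $X$ is any smooth projective surface and $E$ is purely 1-dimensional. We set $h=1$, $Y_1=X$ and $\widehat E^1=E^1=E$.
\item[(B)] $X$ is as in Theorem \ref{thm:main} and $E$ is torsion free. We saturate the Harder-Narasimhan filtration of $E$ on the generic fiber. Its factors $E^1,\dots,E^h$ are generically semistable of slopes $\mu_1>\cdots>\mu_h$. We set $Y_k=Y_{\mu_k}$ and $\widehat E^k=\Phi_{\mu_k}(E^k)$.
\end{enumerate}
The irreducible components of the supports of the $\widehat E^k$ are the \emph{spectral curves} of $E$. A \emph{numbering} is an ordering $\Gamma_1,\Gamma_2,\dots$ of them in which the curves on $Y_k$ precede those on $Y_{k+1}$. In case (B) we also require that on each $Y_k$ the multisections precede the curves in fibers.

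A numbering gives a filtration of $\widehat E^k$ by the maximal subsheaves supported on the curves with numbers $\le j$. Its factors $F^j$ are pure with support $\Gamma_j$. Let $\tau_j=(\rho_{ji},\chi_{ji})_i$ be the Jordan type of $F^j$, and let $T_j$ be a component of the Hilbert scheme of integral curves which contains $\Gamma_j$. We call the collection $\mathbf t$ of the $\mu_k$, $T_j$ and $\tau_j$ a \emph{spectral type}. Let $\cE(\mathbf t)$ be the stack of numbered sheaves of type $\mathbf t$, where all the filtrations are required to have flat quotients.

\begin{prop}\label{prop:strata}
If $\cE(\mathbf t)$ is not empty, then it is irreducible of dimension
\begin{equation*}
\begin{split}
d(\mathbf t)={}&\tfrac12\langle v(E)^2\rangle+\sum_j\Bigl(\dim T_j+\tfrac12\sum_i\rho_{ji}^2\,(K\cdot\Gamma_j)\Bigr)\\
&+\tfrac12\sum_{k<l}\bigl(K_X\cdot(\rk E^l\,c_1(E^k)-\rk E^k\,c_1(E^l))\bigr),
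\end{split}
\end{equation*}
where $K$ is the canonical class of the surface containing $\Gamma_j$. The dense open substack where all $F^j$ are good is smooth over $P:=\prod_jP_{T_j}(\tau_j)$. Any two points in one of its fibers lie on a family in this fiber parameterized by an open subset of $\mathbb A^1$.
\end{prop}

\begin{proof}
If $\Gamma_j\ne\Gamma_{j'}$ lie on the same $Y_k$, then $\Ext^2(F^{j'},F^j)=0$ by Serre duality and purity. For $k<l$ we have $\Ext^2(E^l,E^k)=\Hom(E^k,E^l(K_X))^\vee=0$, since $K_X$ is trivial on the generic fiber, $\mu_k>\mu_l$, and $E^l$ is torsion free.

Hence $\cE(\mathbf t)$ is obtained from $\prod_j\cN_{T_j}(\tau_j)$ as follows. We pass to the open substack where the curves on each $Y_k$ are distinct, and form successive extensions on each $Y_k$. We then pass to the open substacks of Lemma \ref{lem:FM}, and form successive extensions on $X$. Lemma \ref{lem:ext} applies to all these extensions. So the claims follow from Proposition \ref{prop:key}. For the dimension we use \eqref{eq:RR} and $((\Div\widehat E^k)^2)=-\chi(E^k,E^k)=\langle v(E^k)^2\rangle$.
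\end{proof}

\subsection{Construction of the fibration.}\label{subsect:fib}

Let $Z$ be an irreducible component of $M_H(v)$ in case (A) or (B). We take a dense subset $Z^\circ\subset Z$ which is open in $M_H(v)$, and shrink it whenever necessary. Then the number of spectral curves is constant on $Z^\circ$, and the numbered sheaves form a finite \'etale Galois cover of $Z^\circ$. Let $Z'$ be a connected component of this cover. Its Galois group $\widetilde\Sigma$ is a group of permutations of the indices $j$.

By generic flatness, the $\mathbb G_m$-gerbe over $Z'$ induced by the moduli stack maps to some $\cE(\mathbf t)$, injectively on points. The stable locus of $\cE(\mathbf t)$ is irreducible, and its image in $M_H(v)$ contains $Z^\circ$. As $Z$ is a component, this image lies in $Z$. The fibers are finite, since a sheaf has only finitely many numberings. Therefore
\begin{equation}\label{eq:dim}
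\dim Z=d(\mathbf t)+1,
\end{equation}
and $Z'$ contains all points of a dense open substack of $\cE(\mathbf t)$. By Proposition \ref{prop:strata}, we get a rationally connected fibration $\phi:Z'\dashrightarrow P$. In particular $Z'$ dominates $\prod_jT_j$ with irreducible general fibers.

The sheaves $F^j$ depend on the numbering, so we modify $\phi$ to make it equivariant. For $\Gamma_j\subset Y_k$, let $\overline F^j$ be the quotient of $\widehat E^k$ by the maximal subsheaf supported on the other spectral curves. It depends only on $E$ and $\Gamma_j$. It contains $F^j$, and the two agree away from the other curves. Let $\overline G_{ji}$ be its graded pieces and $\nu:\widetilde\Gamma_j\to\Gamma_j$ the normalization. We put $L_{ji}:=\det(\nu^*\overline G_{ji}/\text{torsion})$.

Since $\phi$ is dominant, the divisors $D_{ji}$ of $F^j$ avoid the other curves for a general point of $Z'$. So they can also be read off from $\overline F^j$. Thus
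$$
\psi_j:=\bigl(\Gamma_j,(L_{ji})_{i\in I},(D_{ji})_{i\in I'}\bigr)
$$
depends only on $E$ and $\Gamma_j$. It defines a rational map from $Z'$ to a spectral variety $B_j$ over $T_j$, with $p_j=\#I$ and $q_j=\#I'$ for the type $\tau_j$.

\begin{prop}\label{prop:fib}
The map $\psi=(\psi_j)_j$ induces a rationally connected fibration $Z\dashrightarrow(\prod_jB_j)/\widetilde\Sigma$, where $\widetilde\Sigma$ permutes equal factors.
\end{prop}

\begin{proof}
Fix a general tuple $(\Gamma_j)_j$. The difference between $L_{ji}$ and $\nu^*\det G_{ji}$ is the class of a divisor supported over the finitely many points where $\Gamma_j$ meets the other curves. There are only countably many such classes, so the difference is constant on the irreducible fiber of $Z'$ over $(\Gamma_j)_j$.

On this fiber, $\psi$ is therefore the composition of $\phi$, the pull-back maps $\Pic(\Gamma_j)\to\Pic(\widetilde\Gamma_j)$ and a translation. The pull-back maps are surjective and their kernels are connected linear groups. By Theorem \ref{thm:known} (3), $\psi$ is a rationally connected fibration.

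The group $\widetilde\Sigma$ permutes the dominant maps $\psi_j$. Hence the $B_j$ in one orbit are equal and $\psi$ is equivariant. The action on $\prod_jB_j$ is generically free, because the curves on each $Y_k$ are distinct. So the induced map on the quotients has the same general fibers as $\psi$.
\end{proof}

In case (A), this proves Theorem \ref{thm:rank0}.

\subsection{Spectral curves in fibers.}

We now consider case (B). Let $E$ be a general point of $Z'$, and suppose that $\Gamma_j$ lies in a fiber of $Y_k$. There are two possibilities.

If the fiber is reducible, then $\Gamma_j$ is a $(-2)$-curve. In this case $T_j$ is a point, $\widetilde\Sigma$ fixes $j$, and $B_j$ is a product of projective spaces.

Otherwise $T_j$ is an open subset of $C$. Since $Z'$ dominates $T_j$, the curve $\Gamma_j$ is a smooth fiber.

\begin{lem}\label{lem:fiber}
In the second case, $F^j$ is a stable vector bundle on $\Gamma_j$, and $B_j$ is birational to $J^c$ for some $c$.
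\end{lem}

\begin{proof}
Let $Q$ be a semistable 1-dimensional twisted sheaf supported on $\Gamma_j$, with $\ell$ stable factors. These factors are stable bundles on $\Gamma_j$ of the same rank and degree. By Theorem \ref{thm:FM}, $\Phi_{\mu_k}^{-1}$ sends them, up to a common shift, either to points of $X=J^1$ or to stable bundles of one slope $\mu'$ on a fiber of $X$. In the latter case we compose with $\Phi_{\mu'}$. We obtain an equivalence $\Psi$ over $C$ which sends $Q$ to a twisted sheaf of length $\ell$ on some $J^c$. By Theorem \ref{thm:known} (2), $Q$ deforms to a sheaf supported on $\ell$ general fibers.

We claim that if $F^j$ is not stable, then it deforms to a sheaf supported on at least two fibers. For a properly semistable $F^j$ we have just seen this. If $F^j$ is not semistable, let $Q$ be its last Harder-Narasimhan factor and $Q'=\ker(F^j\to Q)$. Since $K_{Y_k}$ is trivial near $\Gamma_j$, we have $\Ext^2(Q,Q')=\Hom(Q',Q)^\vee=0$. By Lemma \ref{lem:ext} we can move $Q$ to other fibers and keep $Q'$ fixed. This proves the claim.

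By Lemma \ref{lem:ext} and the vanishing in the proof of Proposition \ref{prop:strata}, every small deformation of the sheaf $F^j$ extends to a deformation of $E$ in which the other factors are fixed. The deformation in the claim would increase the number of spectral curves. This is impossible, as $Z^\circ$ is open in $M_H(v)$. Hence $F^j$ is a stable bundle on $\Gamma_j$.

The quotient of $\widehat E^k$ by its maximal subsheaf supported on multisections is a direct sum of sheaves on distinct fibers. So $\overline F^j=F^j$. A stable bundle of given rank on a curve of genus 1 is determined by its determinant. Thus $B_j$ is birational to the relative moduli space of stable twisted bundles with the invariants of $F^j$. For $Q=F^j$, the equivalence $\Psi$ identifies this space birationally with $J^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma_0$ be the group of all permutations of the indices of smooth fibers which preserve $k$ and $\tau_j$. For these indices $F^j=\overline F^j$ is independent of the numbering. Hence $\widetilde\Sigma$ acts on them through $\Sigma_0$. Conversely, renumbering by $\Sigma_0$ acts on the irreducible stack $\cE(\mathbf t)$, so it preserves $Z'$. Therefore $\widetilde\Sigma=\Sigma_0\times\Sigma$, where $\Sigma$ permutes the indices of multisections.

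The group $\Sigma_0$ is a product of symmetric groups. By Lemma \ref{lem:fiber}, the smooth fibers contribute to the target in Proposition \ref{prop:fib} a factor birational to $\prod_i\Hilb^{n_i}(J^{c_i})$. The $(-2)$-curves contribute projective spaces, which we drop by Theorem \ref{thm:known} (3). This gives \eqref{eq:main}. The last inequality follows from Lemma \ref{lem:FM} and $p_j+q_j\le\sum_i\rho_{ji}$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}.}

(1) A rationally connected variety of positive dimension is uniruled. So the general fiber of \eqref{eq:main} is a point.

(2) Assume that $Z$ is of general type. By (1), there is a dominant generically finite map $\prod_i(J^{c_i})^{n_i}\times\prod_jB_j\dashrightarrow Z$. So each factor is of general type or a point, and hence all $n_i$ vanish. The general fiber of $B_j\to T_j$ is also of general type or a point. Since $p_j\ge1$, the curve $\widetilde\Gamma_j$ is rational and $B_j$ is birational to $T_j$.

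It follows that $C=\mathbb P^1$ and $\dim\Pic^0(J^{b_j})\le1$. The general fiber of $T_j\to\Pic(J^{b_j})$ over its image is dense in a complete linear system. So $T_j$ is uniruled, or birational to an elliptic curve, or a point. Only the last case is possible. Therefore $\dim Z=0$.

(3) We have $C=\mathbb P^1$ and $\chi(\cO_X)>0$. Each $J^b$ is \'etale locally over $C$ isomorphic to $X$, so it is simply connected. Hence $T_j$ is an open subset of a complete linear system, and it is determined by the numerical class of $\Gamma_j$.

Let $\Bbbk\subset\C$ be a finitely generated field over which $X$, $\pi$ and generators of $\Pic(X)$ are defined. Let $\varsigma$ be an automorphism of $\C$ over $\Bbbk$. It acts on sheaves on $X$ and preserves their numerical classes. It also acts on the moduli stack defining $Y_\mu$, and hence on twisted sheaves on $Y_\mu$, compatibly with $\Phi_\mu$. So it preserves the numerical classes of these twisted sheaves as well.

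The numerical class of $G_{ji}$ determines $\chi_{ji}$ and the class of $\rho_{ji}\Gamma_j$, and $\varsigma$ clearly preserves $\rho_{ji}$. Thus $\varsigma$ preserves every spectral type. By subsection \ref{subsect:fib}, $Z$ is the closure of the set of stable sheaves of one spectral type. So $\varsigma(Z)=Z$, and $Z$ is defined over $\Bbbk$.

The field $\Bbbk\cap\overline{\mathbb Q}$ is a number field. We take a binary quartic $Q$ over $\overline{\mathbb Q}$ with distinct roots such that no conjugate of its $j$-invariant lies in $\Bbbk$, and set
$$
A_Q:=\C[x,y]/\bigl((Q)+(x,y)^5\bigr).
$$
Its spectrum is a connected component of the complexification of a scheme of finite type over $\mathbb Z$.

Suppose that $M_H(v)$ has this singularity, up to smooth morphisms, at some point. Since $A_Q$ is Artinian, the same holds at all nearby points, and so at a general point of a component $Z$. Choose $\varsigma$ which moves $j(Q)$. As $\varsigma(Z)=Z$, a general point of $Z$ also has the singularity type of $A_{\varsigma Q}$. Hence $A_Q[[z_1,\dots,z_n]]\cong A_{\varsigma Q}[[z_1,\dots,z_n]]$ for some $n$.

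The equations of degree 4 of the two tangent cones are the multiples of $Q$ and of $\varsigma Q$ respectively. Each defines four hyperplanes in a pencil, and the isomorphism preserves their cross ratio up to order. So $j(Q)=j(\varsigma Q)$, a contradiction. \qed

\section{An example}\label{sect:ex}

Let $\pi:X\to\mathbb P^1$ be an elliptic surface with a section $\sigma$ such that $\NS(X)=\mathbb Z\sigma+\mathbb Zf$ and $n:=\chi(\cO_X)\ge3$. A very general Weierstrass surface with this $n$ has these properties. We have $(\sigma^2)=-n$ and $K_X=(n-2)f$. As in \cite{Y}, we set $H=\sigma+\frac n2f$ and write $H_f$ for $H+mf$ with $m\gg0$. Let $v$ be the Mukai vector of a sheaf with rank 2, $c_1=f$ and $c_2=3$. Then $\langle v^2\rangle=12-4n$.

\begin{prop}\label{prop:example}
\begin{enumerate}
\item $\dim M_{H_f}(v)\le5$.
\item If $c_1(G)/\rk G=sH$ with $-3<s<-1$, then the moduli space of $(f,G,H)$-stable sheaves with Mukai vector $v$ has dimension at least $6$.
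\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $E$ be a general point of a component $Z$. It is generically semistable of slope 0. On $Y_0\cong X$ the divisor of $\Phi_0(E)$ has fiber degree 2 and square $12-4n$, so its class is $2\sigma+3f$. The only section is $\sigma$, and an integral curve of class $2\sigma+kf$ has $k\ge2n$. So the spectral curves are $\sigma$ and $t\le3$ fibers. By \eqref{eq:dim},
$$
\dim Z=\begin{cases}3+t&\text{if $(\rho_i)=(2)$ on $\sigma$},\\ 5-n+t&\text{if $(\rho_i)=(1,1)$ on $\sigma$}.\end{cases}
$$

Assume that $\dim Z\ge6$. Then we are in the first case and $t=3$. Since $\Phi_0(\cO_X)$ is a line bundle on $\sigma$, applying $\Phi_0^{-1}$ to the filtration gives an exact sequence
$$
0\to\pi^*V\to E\to L_1\oplus L_2\oplus L_3\to0 .
$$
Here $V$ is a rank 2 bundle on $\mathbb P^1$, and $L_i$ is a stable sheaf on a smooth fiber $f_i$ with $\chi(L_i)=-(\sigma\cdot f)=-1$.

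As $E$ is torsion free, it is contained in $\pi^*V(f_1+f_2+f_3)$, and so $L_i\subset\cO_{f_i}^{\oplus2}$. Since $\dim\Hom(L_i,\cO_{f_i})=1$, the sheaf $L_i$ has colength 1 in a direct summand $\cO_{f_i}$. Hence the double dual of $E$ is the pull-back of a rank 2 bundle of degree 1 on $\mathbb P^1$. This contradicts the stability of $E$.

(2) We take points $x_1,x_2,x_3$ on three distinct smooth fibers $f_i$, and let $E$ be the kernel of a general surjection $\cO_X(f)\oplus\cO_X\to\bigoplus_i\C_{x_i}$. Then $H^0(E)=0$. For a sheaf $F$ with $c_1(F)=kf$, the number $\chi(G,F)/\rk G$ equals $w(F):=\ch_2(F)-sk$ up to a constant multiple of $\rk F$. By \cite[Def.~3.5]{Y}, it suffices to show that
$$
w(F)<\tfrac{\rk F}{2}\,w(E)=\tfrac{\rk F}{2}(-3-s)
$$
for all nonzero proper subsheaves $F\subset E$ of fiber degree 0.

If $F=I_W(kf)$ has rank 1, then $k\le1$. The length of $W$ is at least 3 for $k=1$ and at least 1 for $k=0$. Hence $w(F)\le\max\{-3-s,-1,s\}<\frac12(-3-s)$.

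If $\rk F=2$, then $E/F$ is supported on fibers. We have an exact sequence
$$
0\to\cO_X(-f)^{\oplus2}\to E\to\bigoplus_i\cO_{f_i}(-x_i)\to0 .
$$
So every stable 1-dimensional quotient of $E/F$ has slope at least $-1>s$. Therefore $w(E/F)>0$.

Thus $E$ is $(f,G,H)$-stable. Since $E$ determines $\{x_1,x_2,x_3\}$, we get (2).
\end{proof}

Gieseker stability with respect to $H_f$ corresponds to one chamber \cite[Prop.~4.19]{Y}. For a general $s$, a relative Fourier-Mukai transform identifies the space in (2) with the Gieseker moduli space for the transformed Mukai vector \cite[Cor.~6.15]{Y}. The degree of the virtual Hodge polynomial is twice the dimension. Hence on $X$ this polynomial is preserved neither by wall crossing nor by relative Fourier-Mukai transforms.

\end{document}
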